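\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Dh}{\Delta_{\mathrm{hol}}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{DtN isospectrality, holonomy and a sharp comparison inequality
for determinants of flat conical Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We compare the determinants of the holomorphic and Friedrichs
extensions of the Laplacian on a flat conical surface. When the conical angles
are multiples of $2\pi$, the Hillairet--Kokotov identity for trivial holonomy is
the equality case of a sharp inequality. For such angles, and for arbitrary
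angles in $(2\pi,4\pi]$, isospectrality of the two extensions forces trivial
holonomy. Without an assumption on the angles this converse fails in every
positive genus.

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g$ and let ${\bf m}$ be a flat
conformal metric on $X$ with a finite non-empty set of conical points $P$, of
angles $2\pi\alpha_P\ne2\pi$. Denote the complement of these points by $X_0$.
The holonomy of ${\bf m}$ is trivial exactly when ${\bf m}=|\omega|^2$ for a
holomorphic one-form $\omega$. We consider two self-adjoint extensions of the
Laplacian on $C_0^\infty(X_0)$. The Friedrichs extension $\Delta_F$ allows the
bounded terms in the asymptotics at the conical points, and the holomorphic
extension $\Dh$ allows the holomorphic ones.

Hillairet \cite{H} observed that for trivial holonomy these operators are
{\em DtN isospectral}: their non-zero eigenvalues coincide, with multiplicities.
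The main theorem of Hillairet and Kokotov \cite{HK2}, for angles $4\pi$, has two
cases. If the holonomy is trivial, then
\begin{equation}\label{eq}
{\det}^*\Dh={\det}^*\Delta_F ,
\end{equation}
where the star means that zero modes are omitted. Otherwise the ratio of the two
sides is expressed through the $S$-matrix of \cite{HK} at zero, and in genus two
through the Bergman kernel. Kokotov and Lagota \cite{KL} treated genus two with
one angle $6\pi$ and computed the constants. Further comparison formulas are
given in \cite{KK} for spinors and in \cite{Liou} for radial conical metrics.

Here we ask whether the first case characterizes trivial holonomy, and by how
much it fails otherwise. Equality \eqref{eq} can usually be arranged by rescaling
${\bf m}$, so we keep the spectral parameter and study
\[
R(t)=\frac{\det(\Dh+t)}{\det(\Delta_F+t)},\qquad t>0 .
\]
For trivial holonomy $R(t)=t^{g-1}$, and \eqref{eq} is the limit $t\to0$ of this
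identity. Put $n_P=\lceil\alpha_P\rceil-1$ and
\[
\chi=\sum_Pn_P+1-g,\qquad \kappa=\sum_P\frac{n_P(n_P+1)}{2\alpha_P}.
\]
The Gauss--Bonnet formula $\sum(\alpha_P-1)=2g-2$ gives
\begin{equation}\label{sigma}
\sigma:=\chi-\kappa=\sum_P\frac{(\alpha_P-n_P)(n_P+1-\alpha_P)}{2\alpha_P}.
\end{equation}

\begin{theorem}\label{T1}
For arbitrary genus and angles, $R(t)\equiv t^{g-1}$ if and only if the holonomy
is trivial. If it is not, $t^{-\chi}R(t)$ is strictly decreasing.

If all the angles are multiples of $2\pi$, then for every $t>0$
\begin{equation}\label{ineq}
\det(\Dh+t)\ \ge\ t^{g-1}\det(\Delta_F+t),
\end{equation}
and equality for a single $t$ forces trivial holonomy. For such angles and
non-trivial holonomy there are $c>0$ and an integer $p\ge1$ such that
\begin{equation}\label{rate}
t^{1-g}R(t)-1\sim c\,t^{-p/4}e^{-L\sqrt t},\qquad t\to\infty,
\end{equation}
where $L$ is the length of the shortest loop with non-trivial holonomy.
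\end{theorem}

DtN isospectrality says only that $R$ is {\em some} power of $t$, and its converse
is harder. Call $P$ {\em fractional} if $\alpha_P\notin\Z$. When all the angles
exceed $2\pi$, let $L$ be the least length of a loop, non-contractible in $X$,
that meets a fractional point or has non-trivial holonomy. Let $\ell$ be the
least length of a saddle connection with a fractional endpoint.

\begin{theorem}\label{T2}
Suppose that, after the common eigenvalues of $\Dh$ and $\Delta_F$ are removed,
only $o(\sqrt\lambda)$ eigenvalues remain below $\lambda$. Then the operators are
DtN isospectral, and the holonomy is trivial in each of the following cases:
\begin{itemize}
\item[(a)] $\sigma\ne1$; in particular, if all the angles are multiples of
$2\pi$, or if $g=2$ and all the angles exceed $2\pi$;
\item[(b)] all the angles lie in $(2\pi,4\pi]$;
\item[(c)] all the angles exceed $2\pi$ and $L\ne2\ell$.
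\end{itemize}
\end{theorem}

Case (b) is the whole range in which $\Dh$ allows a simple pole, and no higher
pole, at each conical point, as it does in \cite{HK2}. On convex polyhedra
$\Dh=\Delta_F$, and one might hope that they are the only exceptions to the
converse. This is false.

\begin{theorem}\label{T3}
In every genus $g\ge1$ there are metrics with holonomy group $\{\pm1\}$ for which
$\Dh\ne\Delta_F$ but the two operators are DtN isospectral, so that \eqref{eq}
holds. Such metrics exist, in suitable genera, for every finite cyclic holonomy
group and with all the angles larger than any given number below $2\pi$. There is
also an example with angles $\pi$ and $3\pi$ only.
\end{theorem}

We do not obtain a complete classification. Among metrics with all the angles
above $2\pi$, the converse remains open when $g\ge3$, $\sigma=1$, $L=2\ell$ and
some angle exceeds $4\pi$.

Inequality \eqref{ineq} comes from the factorization of \cite{H} and the
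diamagnetic inequality. The tool for \eqref{rate} and Theorem \ref{T2} is an
expansion of $\log R$ over closed chains of saddle connections. Contributions of
such chains to the $S$-matrix were anticipated in \cite{HK}, and their leading
singularities in the wave trace were studied in \cite{H2,FHH}. Our kernel is the
one in \v S\v tov\'\i\v cek's series for two Aharonov--Bohm vortices
(see \cite{KS}). The derivation borrows the pairing with plane waves from Fokas
\cite{F} and the jumps across rays from Dubrovin \cite{D}. The examples combine
Sunada's method \cite{S} with the fixed point property of exceptional
covers \cite{FGS}.

\section{Holomorphic extension and $S$-matrix}

\subsection{The two self-adjoint extensions}

Near a conical point use polar coordinates $r>0$, $\theta\in\R/2\pi\alpha\Z$, and
the distinguished local parameter $\xi=r^{1/\alpha}e^{i\theta/\alpha}$. The maximal
domain of the Laplacian, modulo the minimal one, is spanned by cut-offs of
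\[
1,\quad\log|\xi|,\quad\xi^{\pm j},\quad\bar\xi^{\pm j},\qquad1\le j\le n_P
\]
(see \cite{HK,KL}). The domain of $\Delta_F$ retains $1,\xi^j,\bar\xi^j$, and that
of $\Dh$ retains $1,\xi^{\pm j}$. Let $\Delta^{0,1}$ be the Friedrichs Laplacian
in the flat unitary line bundle $\Lambda^{0,1}$ over $X_0$, with $|d\bar z|=1$ in
flat coordinates $z$. The next lemma is the argument of \cite{H}, written for
arbitrary holonomy.

\begin{lemma}\label{susy}
The operators $\Dh$ and $\Delta^{0,1}$ have the same non-zero spectrum, and
$\dim\ker\Dh-\dim\ker\Delta^{0,1}=\chi$. If the holonomy is trivial, then
$\Delta^{0,1}\cong\Delta_F$. Otherwise $\ker\Delta^{0,1}=0$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the maximal $L^2$ extension of $\bar\partial$ on $X_0$. It maps
the cut-offs of $\xi^j$, $|j|\le n_P$, to compactly supported smooth forms. So the
self-adjoint operator $4\mathcal D^*\mathcal D$ extends $\Dh$ and therefore equals
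it. Since $\mathcal D^*$ is the minimal extension of the formal adjoint,
$4\mathcal D\mathcal D^*=\Delta^{0,1}$. This proves the first claim.

The kernel of $\Delta^{0,1}$ consists of parallel sections. That of $\Dh$ consists
of the meromorphic functions with poles bounded by $D=\sum n_PP$. We have
$\deg D\ge2g-2$, with equality only when all $\alpha_P$ are integers. Hence a
holomorphic form $\omega\neq0$ with $(\omega)\ge D$ exists exactly when ${\bf m}$
is a constant multiple of $|\omega|^2$. The Riemann--Roch theorem now gives the
dimensions.
\end{proof}

\subsection{Special solutions and the comparison formula}

Below, the indices $\mu,\nu$ attached to a point $P$ run through
$\alpha_P^{-1}\Z$, and $I_\mu$, $K_0$ are modified Bessel functions. Given $k>0$
and a vector $h=(h_{P,\mu})_{-1<\mu<0}$, there is a unique solution of
$(\Delta+k^2)u=0$ on $X_0$ which near each $P$ has the form
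\begin{equation}\label{u}
u=\sum_{\mu>-1}h_{P,\mu}I_\mu(kr)e^{i\mu\theta}
 +\sum_{\mu<0}a_{P,\mu}I_{-\mu}(kr)e^{i\mu\theta}.
\end{equation}
Define a matrix $U(k)$ by $U(k)h=-(a_{P,\mu})_{-1<\mu<0}$. Since
$I_\mu(x)\sim(x/2)^\mu/\Gamma(1+\mu)$, the holomorphic--antiholomorphic block $T$
of the $S$-matrix satisfies $\det T(-k^2)={\rm const}\cdot k^{2\kappa}\det U(k)$.

We use two results of \cite{HK}, Proposition 5.3 and \S4.1. The resolvent
difference has finite rank, and
\begin{equation}\label{krein}
\Tr\big((\Dh+t)^{-1}-(\Delta_F+t)^{-1}\big)=\frac d{dt}\log\det T(-t).
\end{equation}
Moreover, $U(k)-1$ and $U'(k)$ are $O(k^{-\infty})$ as $k\to\infty$. Hence the
zeta-functions of $\Dh+t$ and $\Delta_F+t$ differ by
\[
\kappa t^{-s}+\frac{\sin\pi s}\pi\int_0^\infty\tau^{-s}\,
\partial_\tau\log\det U(\sqrt{t+\tau})\,d\tau,\qquad \Re s<1.
\]
Differentiating at $s=0$, we obtain
\begin{equation}\label{RU}
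R(k^2)=k^{2\kappa}\det U(k).
\end{equation}

\section{$S$-matrix and saddle connections}

\subsection{Closed chains}

An oriented saddle connection $e$ has a length $\ell_e$ and a direction
$\varphi_e$ at its initial point. Let $\psi_e$ be the direction, at its endpoint,
of the reversed connection $\bar e$. A unit geodesic segment in $X_0$ crosses
boundedly many edges of a fixed geodesic triangulation, and a saddle connection
is determined by its crossings and its ends. So the number of saddle connections
grows at most exponentially, and $\sum_ee^{-k\ell_e}\to0$ as $k\to\infty$.

A {\em closed chain} is a sequence $\gamma=(e_1,\theta_1,\dots,e_n,\theta_n)$,
indexed modulo $n$, in which $e_{j+1}$ starts where $e_j$ ends and
$\theta_j\in\R$ is congruent to $\varphi_{e_{j+1}}-\psi_{e_j}$ modulo the conical
angle there. Put $\ell_j=\ell_{e_j}$ and
\[
|\gamma|=\sum\ell_j,\qquad\eta(\gamma)=\sum(\theta_j-\pi).
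\]
The loop in $X_0$ that follows the $e_j$ and winds by $\theta_j$ around their
endpoints has holonomy $e^{\pm i\eta(\gamma)}$. If some $\theta_j\ne\pm\pi$, define
\begin{equation}\label{W}
W_\gamma(k)=\int_{\R^n}\prod_{j=1}^n
\frac{e^{-k\ell_j\cosh s_j}\,ds_j}{\vartheta_j^2-\pi^2},\qquad
\vartheta_j=\theta_j+i(s_{j+1}-s_j).
\end{equation}
Here and below, $\theta_j=\pm\pi$ means the distributional limit from
$|\theta_j|>\pi$. At most $n-1$ factors are singular, along independent
hyperplanes, so the product makes sense. The substitution $s\to-s$ shows that
$W_\gamma$ is real.

\begin{prop}\label{exp}
There is $k_0$ such that for $k\ge k_0$
\begin{equation}\label{sum}
\log R(k^2)=2\kappa\log k+\sum_{\eta(\gamma)\notin2\pi\Z}
\frac{1-\cos\eta(\gamma)}{n(\gamma)}\,W_\gamma(k).
\end{equation}
The series converges absolutely, and the chains with $|\gamma|\ge x$ contribute
$O(e^{-kx})$.
\end{prop}

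We shall need two periodic kernels attached to a point of angle $2\pi\alpha$. Put
$\mathcal C(w)=(4\pi\alpha)^{-1}\cot(w/2\alpha)$ and
\begin{align}
d(\vartheta)&=\sum_{w\in\vartheta+2\pi\alpha\Z}\frac1{w^2-\pi^2}
 =\mathcal C(\vartheta-\pi)-\mathcal C(\vartheta+\pi)
 =\frac{\sin\frac\pi\alpha}{2\pi\alpha(\cos\frac\pi\alpha-\cos\frac\vartheta\alpha)},
 \label{d}\\
\tilde d(\vartheta)&=\sum_{w\in\vartheta+2\pi\alpha\Z}\frac{-e^{iw}}{w^2-\pi^2}
 =d(\vartheta)+\frac1{\pi\alpha}\sum_{0<\nu<1}\sin(\pi\nu)e^{i\nu\vartheta}.
 \label{dt}
\end{align}
The last equality follows by Poisson summation from
\begin{equation}\label{band}
\frac{1+e^{iw}}{w^2-\pi^2}=-\frac1\pi\int_0^1\sin(\pi\nu)e^{i\nu w}\,d\nu .
\end{equation}

\subsection{Proof of Proposition \ref{exp}}

\subsubsection{Laplace transform along rays}

Fix a large $k$ and a solution \eqref{u}. Consider a ray from $P$, of direction
$\theta$, that meets no conical point. Let $z$ be the flat coordinate in which it
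is the positive real axis, and integrate along it:
\[
\Phi_P(\theta,s)=\int_0^\infty e^{-kr\cosh s}
\Big(u_{\bar z}-\frac k2e^su\Big)dr,\qquad s\in\R .
\]
In \eqref{u}, $\partial_{\bar z}$ replaces $I_\mu$ by $\frac k2I_{\mu+1}$ and
$I_{-\mu}$ by $\frac k2I_{-\mu-1}$. Thus $u$ and $u_{\bar z}$ are
$O(r^{\varepsilon-1})$ at the conical points, and their restrictions to unit
geodesic segments are uniformly bounded in some $L^p$, $p>1$. It follows that
$|\Phi_P|\le C(1+e^s)$, and that the limits $\Phi_P(\theta\pm0,s)$ exist and are
the integrals along the limiting rays.

If $e$ goes from $P$ to $Q$, the ray of direction $\varphi_e\pm0$ follows $e$ and
leaves $Q$ in the direction $\psi_e\mp\pi\pm0$. So the jump
$J_e=\Phi_P(\varphi_e+0,\cdot)-\Phi_P(\varphi_e-0,\cdot)$ satisfies
\begin{equation}\label{jump}
J_e(s)=e^{-k\ell_e\cosh s}\big(\Phi_Q(\psi_e-\pi+0,s)-\Phi_Q(\psi_e+\pi-0,s)\big).
\end{equation}
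In particular $\sum_e(\|J_e\|_{L^1}+\|J_e\|_{L^2})<\infty$. We claim that
\begin{equation}\label{dbar}
(\partial_\theta+i\partial_s)\Phi_P=\sum_{f\text{ from }P}J_f(s)\,
\delta(\theta-\varphi_f).
\end{equation}
Take a flat coordinate $Z$ in which the ray has argument $\theta$, and put
$w=\theta+is$. Then $\Phi_P$ is the integral along the ray of
\[
uE_Z\,dZ+Eu_{\bar Z}\,d\bar Z,\qquad
E=\exp\Big(-\frac k2(e^{-iw}Z+e^{iw}\bar Z)\Big).
\]
This form is holomorphic in $w$. It is closed, because $u$ and $E$ solve the same
equation. Cut the integral off smoothly between $r=N$ and $r=N+1$. Away from the
finitely many directions $\varphi_f$ with $\ell_f\le N+1$, integration by parts
shows that $\partial_\theta+i\partial_s$ of the truncated integral is
$O(Ne^{-kN})$, locally uniformly in $s$. There is no boundary term at $r=0$, as
$r(|u|+|u_{\bar z}|)\to0$. The jumps of the truncated integral obey the same
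bounds as the $J_f$ and converge to them. Letting $N\to\infty$ gives \eqref{dbar}.

Let $\Phi_{P,\mu}(s)$ be the coefficient of $e^{i\mu\theta}$ in $\Phi_P$. As
$|s|\to\infty$, the part $r\ge r_0$ of the integral decays faster than any
exponential. Using \eqref{u} and
$\int_0^\infty e^{-x\cosh s}I_\nu(x)\,dx=e^{-\nu|s|}/\sinh|s|$ for $\nu>-1$, we get
\begin{equation}\label{lim}
\lim_{s\to+\infty}e^{\mu s}\Phi_{P,\mu}=-h_{P,\mu},\qquad
\lim_{s\to-\infty}e^{\mu s}\Phi_{P,\mu}=a_{P,\mu},
\end{equation}
where coefficients absent from \eqref{u} are zero. Integrating the $\mu$-th
Fourier component of \eqref{dbar} therefore gives
\begin{equation}\label{ah}
-a_{P,\mu}=h_{P,\mu}+\frac1{2\pi i\alpha_P}\sum_{f\text{ from }P}
\int J_f(s)e^{-i\mu(\varphi_f+is)}\,ds .
\end{equation}
Furthermore,
\begin{equation}\label{cauchy}
\Phi_P={\rm const}-\sum_{-1<\mu<0}h_{P,\mu}e^{i\mu w}
+\sum_{f\text{ from }P}\int\mathcal C(w-\varphi_f-is')J_f(s')\,ds'.
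\end{equation}
Indeed, $\mathcal C$ is a fundamental solution of $\partial_\theta+i\partial_s$ on
the cylinder, so the two sides differ by an entire periodic function. The Fourier
coefficients of the last sum are bounded in $s$. The first limit in \eqref{lim}
then removes the modes $\mu<0$ of the difference, and the second removes the modes
$\mu>0$.

\subsubsection{The determinant}

Put $v_e(s)=e^{-\frac12k\ell_e\cosh s}$. For each link $(e,\theta,f)$ of a chain,
let $\K_{e\theta f}$ and $\tilde\K_{e\theta f}$ be the operators in $L^2(\R)$ with
kernels
\[
\frac{v_e(s)v_f(s')}{\vartheta^2-\pi^2}\quad\text{and}\quad
-e^{i\vartheta}\,\frac{v_e(s)v_f(s')}{\vartheta^2-\pi^2},\qquad
\vartheta=\theta+i(s'-s).
\]
Convolution with $(\vartheta^2-\pi^2)^{-1}$ is the Fourier multiplier
\[
m_\theta(p)={\bf 1}_{\theta\ge\pi}e^{-p(\theta-\pi)}
-{\bf 1}_{\theta>-\pi}e^{-p(\theta+\pi)}\quad(p>0),\qquad
m_\theta(-p)=m_{-\theta}(p).
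\]
We have $|m_\theta|\le1$ and $\|m_\theta\|_{L^1}=2\pi/|\theta^2-\pi^2|$. Also
$-e^{i\vartheta}=e^{i(\theta-\pi)}e^{s-s'}$. So both operators are of trace class
if $\theta\ne\pm\pi$. By \eqref{band} their difference is continuous in $\theta$ in
trace norm, and for $k\ge1$
\begin{equation}\label{bound}
\|\K_{e\theta f}\|+\|\tilde\K_{e\theta f}\|+\|\K_{e\theta f}-\tilde\K_{e\theta f}\|_1
\le\frac{C\,e^{-k(\ell_e+\ell_f)/2}}{1+\theta^2}.
\end{equation}
Summing over $\theta$ gives the blocks of two operators $\K$ and $\tilde\K$ in
$\bigoplus_eL^2(\R)$. Their norms are less than $1$ for large $k$.

Now substitute \eqref{cauchy} into \eqref{jump}. The one-sided limits may be taken
termwise in $L^2_{\rm loc}$, because $\mathcal C(w)-1/2\pi w$ is bounded for
$|\Re w|\le\pi\alpha$, while convolution in $s$ with $1/w$ is uniformly bounded and
has strong limits as $\Re w\to\pm0$. By \eqref{d}, the vector $y=(J_e/v_e)_e$
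satisfies
\[
y=Ah+\K y,\qquad
(Ah)_e(s)=2i\,v_e(s)\sum_{-1<\mu<0}\sin(\pi\mu)\,h_{Q,\mu}e^{i\mu(\psi_e+is)},
\]
where $Q$ is the endpoint of $e$. Write \eqref{ah} as $Uh=h+By$. Then \eqref{dt}
says that $\tilde\K=\K-AB$. Hence $U=1+B(1-\K)^{-1}A$ and
\[
\log\det U=\log\det\big((1-\tilde\K)(1-\K)^{-1}\big)
=\sum_{n\ge1}\frac{\Tr(\K^n-\tilde\K^n)}n
=\sum_\gamma\frac{\Tr(\K_\gamma-\tilde\K_\gamma)}{n(\gamma)},
\]
where $\K_\gamma$, $\tilde\K_\gamma$ are the products along $\gamma$. By telescoping
and \eqref{bound}, the term of $\gamma$ is at most
$C^ne^{-k|\gamma|}\prod(1+\theta_j^2)^{-1}$ in modulus. This gives the convergence
and the tail estimate.

The left side is real by \eqref{RU}, so we may take real parts. If some
$\theta_j\ne\pm\pi$, the factors $e^{s-s'}$ cancel and
$\Tr(\K_\gamma-\tilde\K_\gamma)=(1-e^{i\eta(\gamma)})W_\gamma$. If all
$\theta_j=\pm\pi$, increase $|\theta_n|$ by $\varepsilon$. The trace becomes a real
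multiple $z_\varepsilon$ of $1-e^{\pm i\varepsilon}$, so that
$|\Re z_\varepsilon|=\tan(\varepsilon/2)|\Im z_\varepsilon|$. Telescoping and strong
convergence give $z_\varepsilon\to z_0$. Thus $\Re z_0=0$, and \eqref{sum} follows.
\qed

\subsection{Separation of lengths}

A {\em cycle} $c=(e_1,\dots,e_n)$ is a closed chain whose angles are taken modulo
the conical angles. Let $V_c$ be the sum of $(1-\cos\eta)W_\gamma$ over the lifts
$\gamma$ of $c$. The preceding computation for a fixed cycle works for every
$k>0$, and gives
\begin{equation}\label{V}
V_c(k)=\Re\int_{\R^n}e^{-k\sum\ell_j\cosh s_j}
\Big(\prod_jd(\vartheta_j)-\prod_j\tilde d(\vartheta_j)\Big)ds .
\end{equation}
Here the difference is telescoped, so that each term contains an entire factor
$d-\tilde d$. The lengths of cycles form a discrete set, and the sums
$F_x=\sum_{|c|=x}V_c/n(c)$ are finite.

\begin{lemma}\label{sep}
If $R(t)\equiv t^\kappa$, then $F_x(k)=0$ for all $x$ and all $k>0$.
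\end{lemma}

\begin{proof}
Substitute $y_j=\sinh(s_j/2)$ in \eqref{V}. The exponential becomes
$e^{-k|c|}e^{-k\rho^2}$ with $\rho^2=2\sum\ell_jy_j^2$. The rest of the integrand is
a finite sum of terms $b(y)H(y)$. Here $b$ is real analytic and grows polynomially
together with its derivatives, and $H$ is a product of $m\le n-1$ distributions
$(y_{j+1}-y_j\pm i0)^{-1}$ with distinct $j$. Since $H$ is homogeneous of degree
$-m>-n$, polar coordinates give
\[
F_x(k)=e^{-kx}\int_0^\infty e^{-k\rho^2}f_x(\rho)\,d\rho,
\]
with $f_x$ real analytic on $\R$ and of polynomial growth. If $f_x\not\equiv0$,
Watson's lemma gives $F_x\sim Ck^{-p/2}e^{-kx}$ for some $p$ and some $C\ne0$. For
the least such $x$ this contradicts Proposition \ref{exp}.
\end{proof}

If $c$ has no fractional point, then $\eta$ modulo $2\pi$ does not depend on the
lift, and $V_c=0$ when the holonomy of $c$ is trivial. A cycle is a closed geodesic
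when every lift of every angle has modulus at least $\pi$.

\begin{lemma}\label{pos}
Let the cycle $c$ be a closed geodesic with non-trivial holonomy and no fractional
point. Then $V_c(k)\sim Ck^{-p/2}e^{-k|c|}$ as $k\to\infty$, with $C>0$ and $p\ge1$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Vint}
V_c=(1-\cos\eta)\int e^{-k\sum\ell_j\cosh s_j}\prod_jd(\vartheta_j)\,ds .
\end{equation}
Let $p$ be the number of angles with no lift equal to $\pm\pi$. Since
$\cos\eta\ne1$, we have $p\ge1$. At these angles $d(\theta_j)>0$ by \eqref{d}. At
the others, up to a function analytic at $u=0$,
\begin{equation}\label{half}
d(\theta_j+iu)=\frac1{2\pi}\int_0^\infty e^{\mp iqu}\,dq
=\frac12\delta(u)\mp\frac i{2\pi}\,{\rm p.v.}\frac1u .
\end{equation}
Rescale $s$ by $k^{-1/2}$. The leading term is $k^{-p/2}e^{-k|c|}$ times positive
constants times the integral, over an orthant, of the Fourier transform of a
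centred Gaussian. This integral is positive.
\end{proof}

\section{DtN isospectrality and trivial holonomy}

\subsection{Comparison inequality for determinants}

Let $\mathcal N(\lambda)$ be the number of eigenvalues of $\Dh$ in $[0,\lambda]$
minus the same number for $\Delta_F$. It is bounded, and \eqref{krein}, \eqref{RU}
give
\begin{equation}\label{log}
\frac{R'(t)}{R(t)}=\int_0^\infty\frac{\mathcal N(\lambda)\,d\lambda}{(\lambda+t)^2}
=\int_0^\infty e^{-t\tau}\Tr\big(e^{-\tau\Dh}-e^{-\tau\Delta_F}\big)\,d\tau .
\end{equation}

\begin{prop}\label{equiv}
The following are equivalent: the spectral assumption of Theorem \ref{T2}; DtN
isospectrality; the identity $R(t)\equiv t^\kappa$. If they hold and the holonomy is
non-trivial, then $\sigma=1$ and $\kappa\ge g$.
\end{prop}

\begin{proof}
Under the assumption of Theorem \ref{T2}, \eqref{log} gives $R=f_1/f_2$, where
$f_1,f_2$ are constant multiples of the canonical products over the remaining
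eigenvalues. They satisfy $\log|f_i(t)|\le o(|t|^{1/2})$. The function
$f_1(k^2)-k^{2\kappa}f_2(k^2)$ has exponential type zero in the sector
$|\arg k|<2\pi$. By Proposition \ref{exp} it decays exponentially on the positive
axis. The Phragm\'en--Lindel\"of principle (trigonometric convexity of the
indicator) shows that it vanishes, so $R=t^\kappa$.

If $R=t^\kappa$, then \eqref{log} gives $\mathcal N\equiv\kappa$. This is DtN
isospectrality, which in turn implies the assumption of Theorem \ref{T2}.

For non-trivial holonomy, Lemma \ref{susy} now gives
$\kappa=\mathcal N(0)=\chi-1$, that is, $\sigma=1$. By \eqref{sigma},
$2\sigma\le\sum(n_P+1-\alpha_P)=\chi-g+1$. Hence $\kappa\ge g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $H(\tau)=\Tr e^{-\tau\Delta_F}-\Tr e^{-\tau\Delta^{0,1}}$. Lemma \ref{susy} and
\eqref{log} give
\[
\frac d{dt}\log\big(t^{-\chi}R(t)\big)=-\int_0^\infty e^{-t\tau}H(\tau)\,d\tau .
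\]
The diamagnetic inequality \cite[Ch.~VII]{G} states that on any Riemannian
manifold the heat kernel of the Friedrichs Laplacian of a unitary connection is
bounded in norm by the scalar Friedrichs heat kernel. Applied to $X_0$, it gives
$H\ge0$. For trivial holonomy $H\equiv0$. Otherwise $H(\tau)\to1$ as
$\tau\to\infty$, so $t^{-\chi}R$ is strictly decreasing.

If all $\alpha_P$ are integers, then $\chi=\kappa=g-1$ and $t^{-\chi}R\to1$ at
infinity by \eqref{RU}. This proves \eqref{ineq} with its equality case. For
arbitrary angles, $R\equiv t^{g-1}$ implies $\kappa=g-1$, so the holonomy is trivial
by Proposition \ref{equiv}.

Finally, let all $\alpha_P$ be integers and the holonomy non-trivial. It is then a
character of $\pi_1(X)$, so the shortest loops with non-trivial holonomy are closed
geodesics. A closed geodesic in $X_0$ has trivial holonomy, so these loops are
cycles. Shorter cycles contribute nothing, and \eqref{rate} follows from
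Proposition \ref{exp} and Lemma \ref{pos}.
\end{proof}

Proposition \ref{equiv} also proves Theorem \ref{T2}(a). Indeed, $\sigma=0$ for
integer $\alpha_P$. If all $\alpha_P>1$, each term of \eqref{sigma} is less than
$(\alpha_P-1)/2$, so $\sigma<g-1$.

\subsection{Conical angles larger than $2\pi$}

For the rest of this section assume that all $\alpha_P>1$, that $R\equiv t^\kappa$,
and that the holonomy is non-trivial. Then $\sigma=1$, so there is a fractional
point. All $F_x$ vanish by Lemma \ref{sep}. The universal cover of $X$ is a CAT(0)
space, so its geodesics are determined by their endpoints \cite{BH}. We first show
that $L=2\ell$, which proves Theorem \ref{T2}(c).

Call a cycle {\em active} if it contains a fractional point or has non-trivial
holonomy. Only active cycles contribute to $F_x$. Call a saddle connection
{\em short} if it has length $\ell$ and a fractional endpoint.

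The contractible active cycles of length at most $2\ell$ are exactly the cycles
$(e,\bar e)$ with $e$ short. To see this, lift such a cycle to the universal cover.
If it contains a fractional point, the two adjacent edges have length at least
$\ell$. So they form the whole cycle, and they coincide by uniqueness of geodesics.
If it contains none, it lies in the closed ball of radius $\ell$ about one of its
vertices. The open ball contains no fractional point, so contraction along
geodesics shows that the holonomy is trivial.

Non-contractible active cycles have length at least $L$. The minimum defining $L$
is attained by compactness. It is attained by a cycle, because a minimizer is
either a geodesic loop based at a fractional point or a closed geodesic with
non-trivial holonomy. If $L\le2\ell$, the minimizing cycles are of three types.

\begin{itemize}
\item[(A)] Cycles without fractional points. They are closed geodesics, so $V_c>0$
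for large $k$ by Lemma \ref{pos}.
\item[(B)] A single saddle connection from a fractional point to itself. If a lift
of its angle had $|\theta|<\pi$, cutting the corner would give a shorter
non-contractible loop with $\eta=\theta-\pi\notin2\pi\Z$. So all the lifts have
$|\theta|\ge\pi$. Since $\alpha\notin\Z$, it follows that
\[
V_c=2K_0(kL)\sum_{\theta\ne\pm\pi}\frac{1+\cos\theta}{\theta^2-\pi^2}>0 .
\]
\item[(C)] Cycles $(e,\bar f)$ with $e\ne f$ short. These occur only if $L=2\ell$.
\end{itemize}

If $L<2\ell$, then $F_L>0$ for large $k$, a contradiction. So $L\ge2\ell$, and short
connections have distinct endpoints. For short connections $e,f$ from $P$ to $Q$
put $a=\varphi_e-\varphi_f$ and $b=\psi_f-\psi_e$. Then \eqref{V} reads
\begin{gather}
V_{(e,\bar f)}(k)=\int_\R2K_0\Big(2k\ell\cosh\frac u2\Big)\Psi_{ef}(u)\,du,
\label{two}\\
\Psi_{ef}(u)=\Re\big(d_P(a-iu)\,d_Q(b+iu)-\tilde d_P(a-iu)\,\tilde d_Q(b+iu)\big).
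\notag
\end{gather}
If no lift of $a$ or $b$ equals $\pm\pi$, then as $k\to\infty$
\begin{equation}\label{lead}
V_{(e,\bar f)}(k)=\frac{2\pi}{k\ell}\,e^{-2k\ell}\big(\Psi_{ef}(0)+o(1)\big).
\end{equation}
For $|a|<\pi$ put
\[
S_P(a)=\sum_{j\ne0}\frac{1-\cos2\pi\alpha_Pj}{(a+2\pi\alpha_Pj)^2-\pi^2}.
\]
This function is even, convex and non-negative, and it is positive if $P$ is
fractional. By \eqref{d} and \eqref{dt}, $d_P(0)<0$ and
$\tilde d_P(0)=|d_P(0)|+S_P(0)$. Hence $\Psi_{ee}(0)<0$. If $L>2\ell$, only the
cycles $(e,\bar e)$ contribute to $F_{2\ell}$, so $F_{2\ell}<0$ for large $k$. This
contradiction shows that $L=2\ell$.

\subsection{Conical angles in $(2\pi,4\pi]$}

Assume in addition that all $\alpha_P\le2$. Let $E_{PQ}$ be the set of short
connections from $P$ to $Q$. Then $F_{2\ell}$ is the sum of the terms of types (A)
and (B) and of the terms
\[
V_{PQ}=\sum_{e,f\in E_{PQ}}V_{(e,\bar f)},
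\]
one for each unordered pair $\{P,Q\}$. Both signs may now occur. We use $k\to0$ to
show that every short connection has a companion, and $k\to\infty$ to show that the
companions prevail.

\begin{lemma}\label{twin}
No set $E_{PQ}$ consists of a single element.
\end{lemma}

\begin{proof}
From \eqref{d} and \eqref{dt},
\[
\pi\alpha\,\tilde d(\vartheta)=
\begin{cases}
-\sum_{\mu>1}\sin(\pi\mu)e^{i\mu\vartheta},&\Im\vartheta>0,\\[2pt]
\phantom{-}\sum_{\nu<1}\sin(\pi\nu)e^{i\nu\vartheta},&\Im\vartheta<0 .
\end{cases}
\]
Also $d(\theta+iu)$ and its derivatives are $O(e^{-|u|/2})$ at infinity, because
$\alpha\le2$. So as $u\to+\infty$
\begin{equation}\label{tail}
\sum_{e,f\in E_{PQ}}\Psi_{ef}(u)=\sum_{\substack{\mu>1>\nu\\ \mu-\nu<1}}
\frac{\sin\pi\mu\,\sin\pi\nu}{\pi^2\alpha_P\alpha_Q}
\Big|\sum_{e\in E_{PQ}}e^{i(\nu\varphi_e-\mu\psi_e)}\Big|^2e^{-(\mu-\nu)u}+O(e^{-u}),
\end{equation}
with $\nu\in\alpha_P^{-1}\Z$ and $\mu\in\alpha_Q^{-1}\Z$. For $u\to-\infty$,
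exchange $P$ and $Q$. In this finite sum $0<\nu<1<\mu<2$, so
$\sin\pi\mu\,\sin\pi\nu<0$. Choose $\beta\in(0,1)$ larger than all the exponents
$\mu-\nu$ that occur, for all pairs.

Apply $(k\partial_k)^2$ to the identity $F_{2\ell}=0$. This replaces $K_0(x)$ by
$G(x)=x^2K_0(x)>0$, and $|(x\partial_x)^jG|\le C_jx^{2\beta}$ for all $x>0$. The
terms of type (B), the part of \eqref{two} near $u=0$, and the remainders in
\eqref{tail} therefore contribute $O(k^{2\beta})$ as $k\to0$.

So do the terms of type (A). In \eqref{Vint} put $u_j=s_{j+1}-s_j$ and integrate
over a common shift of the $s_j$. The exponential becomes $2K_0(kM)$, where
\[
M^2=\sum_{i,j}\ell_i\ell_j\cosh(s_i-s_j)\le4\ell^2e^{\frac12\sum|u_j|}.
\]
All the derivatives of $\log M$ are bounded. So $G(kM)$ and its derivatives in $u$
are $O(k^{2\beta}e^{\frac\beta2\sum|u_j|})$. Each $d(\theta_j+iu_j)$ is a compactly
supported distribution plus a smooth function which is $O(e^{-|u_j|/2})$ with its
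derivatives, and at least one of them is smooth. Since $\beta<1$, the pairing is
$O(k^{2\beta})$.

On the other hand, the range $e^{u/2}\asymp1/k$ shows that
\[
\int_1^\infty G\Big(2k\ell\cosh\frac u2\Big)e^{-(\mu-\nu)u}\,du
\ge c\,k^{2(\mu-\nu)}
\]
for small $k$, with $c>0$. The coefficients in \eqref{tail} all have the same sign,
so they all vanish.

Suppose that $E_{PQ}$ is not empty and $\alpha_P\le\alpha_Q$. Then $\alpha_P<2$. Take
$\nu=1/\alpha_P$, and take $\mu=2/\alpha_Q$ if $\alpha_Q<2$ and $\mu=3/2$ if
$\alpha_Q=2$. This pair occurs in \eqref{tail}. The corresponding sum of unimodular
numbers vanishes, so it has at least two terms.
\end{proof}

\begin{lemma}\label{dom}
If $e,f\in E_{PQ}$ and $e\ne f$, then $V_{(e,\bar f)}>|V_{(e,\bar e)}|$ for
large $k$.
\end{lemma}

\begin{proof}
We may assume that $P$ is fractional. The cycle $(e,\bar f)$ is non-contractible and
has length $L$. All the lifts of $b$ have modulus at least $\pi$, since otherwise we
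could cut the corner at $Q$ and keep $P$.

Suppose first that $a$ has a lift with $|a|<\pi$; note that $a\ne0$. Cutting the
corner at $P$ must give a loop with no fractional point and trivial holonomy. So
$\alpha_Q=2$, and we may take $b=2\pi-a$. By \eqref{d} and \eqref{dt},
\[
\Psi_{ef}(0)=d_Q(b)S_P(a)=\frac{S_P(a)}{4\pi\cos(a/2)}
>\frac{S_P(0)}{4\pi}=-\Psi_{ee}(0),
\]
and \eqref{lead} gives the claim.

Now suppose that all the lifts of $a$ have modulus at least $\pi$. Put
\[
c_P=\frac{\sin(\pi/\alpha_P)}{\pi\alpha_P},\quad
\tau_P=-\cos\frac\pi{\alpha_P},\quad
x=-\cos\frac a{\alpha_P},\quad y=-\cos\frac b{\alpha_Q},
\]
and define $c_Q,\tau_Q$ in the same way. Then $0<\tau_P\le x\le1$ and
$0\le\tau_Q\le y\le1$. At both points
$\tilde d(\vartheta)=d(\vartheta)+c\,e^{i\vartheta/\alpha}$.

A lift of $a$ or $b$ equals $\pm\pi$ exactly when $x=\tau_P$ or $y=\tau_Q$. In that
case \eqref{half} shows that $\Psi_{ef}$ contains $\delta(u)$ with the coefficient
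\[
\tfrac12\big(c_Q\,y\,{\bf 1}_{x=\tau_P}+c_P\,x\,{\bf 1}_{y=\tau_Q}\big).
\]
This is positive, because $x>0$ and $y=0$ implies $y=\tau_Q$. It contributes a
positive multiple of $K_0(2k\ell)\asymp k^{-1/2}e^{-2k\ell}$. The remaining terms,
and $V_{(e,\bar e)}$, are $O(k^{-1}e^{-2k\ell})$.

Otherwise $d_P(a)=c_P/2(x-\tau_P)$, and similarly at $Q$. The inequality of
arithmetic and geometric means gives
\begin{align*}
\frac{2\Psi_{ef}(0)}{c_Pc_Q}
&=\frac y{x-\tau_P}+\frac x{y-\tau_Q}
 -2\cos\Big(\frac a{\alpha_P}+\frac b{\alpha_Q}\Big)\\
&\ge\frac2{\sqrt{(1-\tau_P)(1-\tau_Q)}}-2\ \ge\ \tau_P+\tau_Q .
\end{align*}
The same formula with $a=b=0$ gives
\[
-\frac{2\Psi_{ee}(0)}{c_Pc_Q}
=\frac{\tau_P}{1+\tau_P}+\frac{\tau_Q}{1+\tau_Q}<\tau_P+\tau_Q ,
\]
and we conclude by \eqref{lead}.
\end{proof}

By Lemmas \ref{twin} and \ref{dom}, $V_{PQ}>0$ for large $k$ whenever $E_{PQ}$ is not
empty. The terms of types (A) and (B) are positive as well. Hence $F_{2\ell}>0$ for
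large $k$. This contradiction proves (b) and completes the proof of
Theorem \ref{T2}. \qed

\section{Isospectral metrics with non-trivial holonomy}

Theorem \ref{T3} follows from the two constructions below.

\begin{prop}
Let $q\ge2$, $r\ge1$, and let $p\equiv1\pmod q$ be a prime. There is a flat conical
surface of genus $(p-1)(q-2+r/2)$, with holonomy group of order $q$ and smallest
angle $2\pi(1-1/q)$, on which $\Dh$ and $\Delta_F$ are distinct and DtN isospectral.
\end{prop}

\begin{proof}
Let $Y$ be the sphere with the metric $\prod_{j=1}^{2q}|x-x_j|^{-2/q}|dx|^2$. Its
angles equal $2\pi(1-1/q)$, so $\Dh=\Delta_F$ on $Y$. The monodromy of
$\Lambda=\Lambda^{0,1}_Y$ around each $x_j$ is the same primitive $q$-th root of
unity.

Choose $r$ further points of $Y$ and an element $\zeta\in\mathbb F_p^*$ of order $q$.
Let the loop around $x_j$ act on $\mathbb F_p$ by $y\mapsto\zeta y+b_j$, and the
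loops around the further points by $y\mapsto y+1$. Choose $b_1$ so that the product
of these maps is the identity. The action is transitive, so it defines a connected
branched cover $X\to Y$ of degree $p$. We give $X$ the pulled back metric.

Over each $x_j$ there is one angle $2\pi(1-1/q)$, and the other angles equal
$2\pi(q-1)$. Over each further point there is one angle $2\pi p$, so
$\Dh\ne\Delta_F$ on $X$. The Riemann--Hurwitz formula gives the genus. The
stabilizer of a sheet contains maps with every linear part $\zeta^j$, so the
holonomy group of $X$ has order $q$.

Write the permutation representation as $1\oplus E$. A loop in $Y$ with non-trivial
holonomy acts by an affine map whose linear part is not $1$. Such a map has exactly
one fixed point, so the character of $E$ vanishes on it. Therefore
$E\otimes\Lambda\cong E$. Denote by $\Delta^E$ the Friedrichs Laplacian in the flat
bundle $E$ over the punctured sphere. Removing regular points does not change a
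Friedrichs Laplacian, so pushing forward to $Y$ gives
\[
\Delta_F(X)\cong\Delta_F(Y)\oplus\Delta^E,\qquad
\Delta^{0,1}(X)\cong\Delta^{0,1}(Y)\oplus\Delta^{E\otimes\Lambda}.
\]
The second summands are unitarily equivalent. The first summands have the same
non-zero spectrum by Lemma \ref{susy} on $Y$. Lemma \ref{susy} on $X$ finishes the
proof.
\end{proof}

For $q=2$, $p=3$ and $r=g$ we get a surface of any genus $g\ge1$, with four angles
$\pi$ and $g$ angles $6\pi$, on which $R(t)=t^g$. The last example shows that the
lower bound in Theorem \ref{T2}(b) cannot be dropped.

\begin{prop}
Let $x_1,x_2,x_3$ be distinct. On the torus $y^3=(x-x_1)(x-x_2)(x-x_3)$, the metric
$|y|^{-3}|dx|^2$ has three angles $3\pi$, three angles $\pi$ and holonomy group
$\{\pm1\}$. Its operators $\Dh$ and $\Delta_F$ are DtN isospectral.
\end{prop}

\begin{proof}
The quadratic differential $y^{-3}dx^2$ has simple zeros at the points $y=0$ and
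simple poles at the three points over infinity. This gives the angles and the
holonomy.

The automorphism $y\mapsto e^{2\pi i/3}y$ preserves this differential. It splits
functions and forms into eigenspaces with eigenvalues $e^{2\pi ij/3}$, $j=0,1,2$. The
domains of $\Dh$ and $\Delta_F$ differ only by the terms $\xi^{-1}$ and $\bar\xi$ at
the zeros, and both terms have $j=2$. So the operators coincide for $j=0,1$.

In the coordinates with $dz^2=y^{-3}dx^2$, the antilinear map
$f\,d\bar z\mapsto\bar f\,d\bar z$ is well defined. It commutes with $\Delta^{0,1}$
and exchanges $j=1$ and $j=2$. Complex conjugation does the same for $\Delta_F$.
Writing $\sim$ for equality of non-zero spectra, and using the intertwining operator
$\mathcal D$ of Lemma \ref{susy}, we obtain
\[
\Dh|_2\sim\Delta^{0,1}|_2\sim\Delta^{0,1}|_1\sim\Dh|_1=\Delta_F|_1\sim\Delta_F|_2 .
\qedhere
\]
\end{proof}

\end{document}
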